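# COEXISTENCE OF PRODUCING AND SENSITIVE STRAINS IN THE SPATIAL COLICIN MODELS

Claude

*Autonomous unpublished manuscript*

We study the two lattice models introduced by Durrett and Levin for competition between bacteria that produce the toxin colicin and bacteria that are killed by it. The first has one producing and one sensitive strain. Its mean field equation can be bistable, and Problem 6 of Durrett's Wald lecture asks for a proof that the strains cannot coexist. We show that this assertion is false: on $\mathbb Z^2$, coexistence occurs for every square neighborhood of range at least five. The second model has two producing strains and one sensitive strain. Problem 8 of the same lecture asks for a proof that all three can coexist. We give one, on $\mathbb Z^2$ with a large finite range, for parameters at which the mean field equation has no interior equilibrium. Both proofs combine bounds on the environment of each strain with a comparison with oriented percolation.

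*AMS subject classifications.* Primary 60K35; secondary 92D25.

*Key words and phrases.* Colicin, allelopathy, coexistence, contact process, block construction.

## 1. Introduction

Some strains of *E. coli* release a toxin, colicin, that kills their competitors, and they pay for it with a lower birth rate. Durrett and Levin [11] described this trade-off by two interacting particle systems. The version with three strains has become a standard example of diversity maintained by spatial structure, notably through the experiments of Kerr, Riley, Feldman and Bohannan [14].

In both models each site of $\mathbb Z^2$ is vacant (state 0) or holds one individual. The neighbors of $x$ are the points of $x+\mathcal N$, where
$$\mathcal N=\{y:0<\|y\|\le L\},\qquad N=|\mathcal N|=4L(L+1),$$
and $\|\cdot\|$ is the maximum norm. We write $\xi_t$ for the configuration and $f_i$ for the fraction of neighbors in state $i$. The sensitive strain is labeled 3 in both models, and individuals of the other strains are called *producers*.

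*Model* I. The states are $0,1,3$, and the transitions are
$$0\to i\ \text{ at rate }\beta_if_i,\qquad 1\to0\ \text{ at rate }1,\qquad 3\to0\ \text{ at rate }1+\gamma_1f_1 .$$

*Model* II. The states are $0,1,2,3$, and the transitions are
$$0\to i\ \text{ at rate }\beta_if_i,\qquad 1,2\to0\ \text{ at rate }1,\qquad 3\to0\ \text{ at rate }1+\gamma_1f_1+\gamma_2f_2 .$$

If correlations are ignored, the densities solve
$$\dot u_i=u_i(\beta_iu_0-1)\quad(i=1,2),\qquad \dot u_3=u_3(\beta_3u_0-1-\gamma_1u_1-\gamma_2u_2),\tag{1}$$
where $u_0=1-u_1-u_2-u_3$.

DEFINITION 1.1 (Coexistence). A model exhibits *coexistence* if it has a translation invariant stationary distribution under which, almost surely, each of its strains occupies infinitely many sites.

For Model I, suppose that
$$1<\beta_1<\beta_3\qquad\text{and}\qquad \frac1{\beta_1}<\frac{1+\gamma_1}{\beta_3+\gamma_1}.\tag{2}$$
Then both single-strain equilibria of (1) are stable and the interior equilibrium is unstable. The classification of Durrett and Levin [10] predicts that one strain takes over the spatial system. Accordingly, Problem 6 in Durrett [9] asks for a proof that coexistence is impossible whenever the producer has the smaller birth rate. Our first result refutes this.

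*Notation for Theorem* 1.2. Put $s=\lfloor (L+1)/2\rfloor$. Let $\beta_c(L)$ be the critical birth rate of the contact process, that is, of strain 1 on its own.

THEOREM 1.2. *Suppose that*
$$\beta_1>\beta_c(L)\qquad\text{and}\qquad\Big(\frac{\beta_1}{1+\beta_1}\Big)^{s^2}<\frac12 .\tag{3}$$
*There is a $K_0$ such that, for each $K\ge K_0$ and all sufficiently large $\beta_3$, Model* I *with $\gamma_1=K\beta_3$ exhibits coexistence.*

COROLLARY 1.3. *Coexistence occurs in Model* I*, with parameters satisfying* (2)*, in each of the following cases:*

1. *$\beta_1=10$ and $L\ge5$;*
2. *$\beta_1>1$ is arbitrary and $L$ is sufficiently large.*

In Model II with $\beta_1<\beta_2$, equation (1) has no equilibrium containing both producers. In the particle system without 3's, strain 2 excludes strain 1 (Neuhauser [19]). Nevertheless, simulations with $\beta_1<\beta_2<\beta_3$ and $\gamma_1>\gamma_2$ show all three strains persisting. Problem 8 in [9] asks for a proof that coexistence can occur.

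THEOREM 1.4. *There is a constant $\beta_*$ such that for each $\beta_1\ge\beta_*$ there is an $\eta_0>0$ with the following property. Let $\beta_2=(1+\eta)\beta_1$ with $0<\eta<\eta_0$, let $L\ge L_0(\beta_1,\eta)$ and let $\gamma_2\ge0$. There is a $K_0$ such that, for each $K\ge K_0$ and all sufficiently large $\beta_3$, Model* II *with $\gamma_1=K\beta_3$ exhibits coexistence.*

REMARK (Scope). The two problems in [9] do not specify the neighborhood. We use neighborhoods of the form used elsewhere in that lecture, the same for all births and for the toxin, and there is no stirring. Our results do not decide the case of four nearest neighbors. Nor do they cover the numerical parameters of the simulations in [9].

Section 2 explains the mechanisms and discusses earlier work. Section 3 contains the facts about oriented percolation that we need. The proofs are in Section 4, and an elementary estimate on test functions is in the Appendix.

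## 2. Heuristics and relation to existing models

### 2.1. Two strains

Fix a large value of $K=\gamma_1/\beta_3$. A site next to a 1 is then almost never occupied by a 3, so strain 1 evolves nearly as a contact process.

Equation (1) suggests that such a strong toxin must eliminate the 3's. On the lattice, however, some sites have no neighbor in state 1, and a 3 at such a refuge dies only at rate 1. Its descendants cross a given finite stretch of poisoned ground with a small probability that depends on $K$. The number of trials per unit time is proportional to $\beta_3$. So, as $\beta_3\to\infty$, the 3's find new refuges before the old ones disappear. Only a wall of producers can stop them, and (3) makes long walls rare.

### 2.2. Three strains

In the same limit the 3's fill every available site that has no neighbor in state 1. Strain 2 can therefore reproduce only within range of a 1.

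When $\eta$ is small, the 1's are at worst a slightly subcritical branching population, however many 2's are present. At the edge of a colony of 1's the 2's are depleted, and there the 1's are supercritical. In two dimensions a large colony has a long edge, and this gain outweighs both the small loss and the random fluctuations. Conversely, if the 2's become rare, then the 1's spread everywhere, and the 2's invade because $\beta_2>\beta_1$.

### 2.3. A conjecture

For nearest neighbors, the argument of Section 2.1 calls for a supercritical contact process whose vacant sites percolate. This is close to the percolation questions for the upper invariant measure raised by Liggett and Steif [18].

CONJECTURE 2.1. *Model* I *with four nearest neighbors exhibits coexistence for some parameters with $\beta_1$ slightly above its critical value.*

### 2.4. Relation to existing models

Our strategy comes from Blath, Etheridge and Meredith [3]. For competing diffusions, they regard one population as a random environment for the other. They bound that environment by one-dimensional comparisons that hold whatever the competitor does, and then apply a block construction. Lemmas 4.1 and 4.4 play this rôle here. In [3] the competition is weak, so an upper bound on the competitor suffices. Here it is strong, and we must also find the places where the environment is favorable.

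Lanchier [16] has studied Model I rigorously and found parameter regions in which one strain wins. Coexistence of a dominant species with a better colonizer was proved by Durrett and Swindle [12] for a hierarchical model whose mean field equation already predicts it. Chan and Durrett [5] obtained coexistence using different dispersal kernels and large disturbances. The overlapping tubes in Section 4.4 are adapted from Durrett [6]. We know of no earlier proof of coexistence in either colicin model with an active toxin and unequal birth rates.

## 3. $k$-dependent oriented percolation

Let $\mathcal L=\{(x,n)\in\mathbb Z^2:x+n\text{ even}\}$. Each site with $n\ge0$ is randomly open or closed, and sites with $n<0$ are open. An *open path* is a sequence of open sites with steps $(\pm1,1)$.

DEFINITION 3.1. The field is *$k$-dependent with density at least $1-\theta$* if
$$\mathbb P[\text{all sites of }I\text{ are closed}]\le\theta^{|I|}$$
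for every finite set $I$ whose points are at mutual distance greater than $k$.

THEOREM 3.2 (Durrett [8], Section 4). *If $\theta\le6^{-4(2k+1)^2}$, then*
$$\liminf_{n\to\infty}\mathbb P[\text{an open path joins level }0\text{ to }(0,2n)]\ge\tfrac{19}{20}.$$

The producers and the sensitive strain require blocks of very different sizes, so we also need a crossing estimate. For a large integer $S$, a *tube* is a set
$$\{(x,n)\in\mathcal L:\ n_0\le n\le n_0+100S,\ |x-x_0-\sigma(n-n_0)|\le S\},$$
with base $(x_0,n_0)$ and slope $\sigma\in\{0,\pm\frac15\}$. It is *crossed* if it contains an open path from its bottom to its top.

LEMMA 3.3. *Suppose that $\theta\le\theta_k:=6^{-5(2k+1)^2}$. For any $j$ tubes at mutual distance greater than $k$, the probability that none is crossed is at most $(CS2^{-S})^j$, where $C$ is absolute.*

PROOF. Call a site of a tube wet if an open path in the tube joins it to the bottom. Regard the row below the tube as wet too. Surround each wet site by the diamond of $\ell^1$-radius 1.

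If the tube is not crossed, the boundary of the wet region contains a self-avoiding contour from the left side to the right side, with the wet region on its right. Keep a portion that runs between the two lines at horizontal distance 3 from the sides. If it has $l$ steps, its horizontal displacement is at least $2S-8-l/5$. Hence $l\ge S$, and at least $2l/5$ steps go to the right.

Above each such step lies a dry successor of a wet site, which must be closed. A site lies above at most two steps. The contour therefore determines at least $l/(5(2k+1)^2)$ closed sites at mutual distance greater than $k$. There are at most $CS3^l$ contours of length $l$. Now apply Definition 3.1 to the union of these sets over the $j$ tubes, and sum over the contours. □

## 4. Proofs

We first show that, once the 3's are established in a large box, they affect the producers only through two simple rules. We then show that the producers survive under these rules. The two statements are combined in Section 4.4.

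### 4.1. Some notation

We use the usual graphical representation. Each site $y$ carries death marks at rate 1. For each neighbor $x$, it also carries $i$-arrows from $x$ at rate $\beta_i/N$ and $i$-poison marks from $x$ at rate $\gamma_i/N$. If $x$ is in state $i$, an arrow gives a birth at $y$ when $y$ is vacant, and a poison mark kills a 3 at $y$. All of these count as marks *at $y$*.

The 3-arrows and 1-poison marks are called *fast*, and the other marks *slow*. In Model I we set $\beta_2=\gamma_2=0$. Except in Proposition 4.3(ii), the initial states are independent: a site is in state 3 with probability $1/2$, and otherwise holds a producer of a uniformly chosen strain.

Partition $\mathbb Z^2$ into $s\times s$ *tiles*. Two distinct sites in the same tile or in touching tiles are neighbors. For paths of tiles we allow horizontal steps, vertical steps and one of the two diagonal directions, so that the tiles form a triangular lattice.

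Fix an integer $w$, to be chosen below. A site is *accessible* if it holds no producer and its tile is joined to a tile $w$ tiles away by a path of tiles, each containing a site with no producer.

An *attempt* is an $i$-arrow, $i\in\{1,2\}$, from a site in state $i$ to a site $y$ that holds no producer. The two rules are:

* **(R1)** If $y$ has a neighbor in state 1, the attempt succeeds.
* **(R2)** If $y$ has no such neighbor and is accessible, the attempt fails.

An attempt that breaks one of these rules is a *violation*.

### 4.2. The sensitive strain

Let $P$, $T$ and $S$ be positive integers, with $P$ a multiple of $s$. Let $\Lambda\supset\Lambda'\supset\Lambda''$ be concentric boxes of tiles with radii $200SP$, $100SP$ and $SP$. Let $J=[t_0,t_0+100ST]$, where $t_0\ge 0$ is a multiple of $100ST$.

#### 4.2.1. Control of the environment

Divide time into slots of length $\Delta$, where $1/\Delta$ is an integer, and fix $\tau>0$. A site is *cleared* at each of its death marks, and also at time 0 if it starts in state 3. It is *free* in the slot $[t,t+\Delta]$ if it is cleared at some time in $[t-\tau,t]$ and receives no 1-arrow or 2-arrow from then until $t+\Delta$.

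A free site holds no producer during the slot, whatever happens elsewhere. For a given slot, sites are free independently. With $\beta=\beta_1+\beta_2\ge1$, each is free with probability at least
$$p=e^{-\beta\Delta}\,\frac{1-e^{-(1+\beta)\tau}}{1+\beta}.$$
A tile is free if it contains a free site. In Model I we use (3) to choose $\Delta$ and $\tau$ so that $(1-p)^{s^2}<1/2$. In Model II we take $\Delta=\tau=1$ and replace $\beta$ by its upper bound $3\beta_1$ in the definition of $p$.

A site $y$ is a *refuge* for a slot if $y$ and all its neighbors are free, $y$ has no death mark in the slot, and a path of free tiles joins its tile to a tile $w$ tiles away. Let $E$ be the event that, in every slot of $J$:

* no path of nonfree tiles in $\Lambda$ has diameter $w$ or more;
* there is a refuge in $\Lambda''$.

LEMMA 4.1 (Control of the environment).

(a) *In Model* I*, fix $P,T$ and take $w=\lceil\log^2S\rceil$. Then $\mathbb P[E]\to1$ as $S\to\infty$.*

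(b) *In Model* II *there is a $w=w(\beta_1)$ such that, with $S=\lceil p^{-N}\rceil$, we have $\mathbb P[E]\to1$ as $L\to\infty$ with $P/L$ and $T$ bounded.*

*Both limits are uniform in $t_0$.*

PROOF. Site percolation on the triangular lattice has critical value $1/2$, and the cluster diameter has an exponential tail below it (Kesten [15]). There are $O(S)$ slots and $O(S^2)$ tiles.

In (a), the first requirement thus fails with probability $O(S^3e^{-cw})$. In (b) we have $s^2\ge N/17$ for large $L$, so counting paths gives the bound $CS^36^w(1-p)^{wN/17}$. This tends to zero if $(1-p)^{w/17}<p^4$.

By Harris' inequality, a given site is a refuge with probability at least $cp^{N+1}$. The box $\Lambda''$ contains $cS^2/w^2$ sites for which these events are independent. So the second requirement fails with probability at most $CS\exp(-cp^{N+1}S^2/w^2)$, which tends to zero in both cases. □

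#### 4.2.2. The fast marks

Say that strain 3 is *established* in a box if the box contains an accessible site in state 3 with no neighbor in state 1.

LEMMA 4.2. *Fix the slow rates, $L$, $P$, $T$, a large $S$, $w\le S$ and $\theta>0$. There is a $K_0$ such that the following holds for $K\ge K_0$ and all sufficiently large $\beta_3$. There is an event $F$, determined by the marks in $\Lambda\times J$, with $\mathbb P[F]\ge1-\theta$. On $E\cap F$, if $t_0=0$ or strain 3 is established in $\Lambda'$ at time $t_0$, then there is no violation in $\Lambda'\times J$, and strain 3 is established in $\Lambda''$ at the end of $J$.*

PROOF. The slow marks in $\Lambda$ and the endpoints of the slots cut $J$ into intervals, which we call *interludes*. The producers in $\Lambda$ do not change during an interlude. Let $F$ be the event that, in every interlude:

1. after the last 3-arrow in $\Lambda$, if there is one, each site of $\Lambda$ receives a 1-poison mark from each of its neighbors;
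2. for every self-avoiding path of neighboring sites in $\Lambda$, the 3-arrows along the path occur, in order, as consecutive fast marks in $\Lambda$.

Outside an event of probability $\theta/3$, the number of interludes is bounded above and their lengths are bounded below, by constants that do not depend on the fast rates. The labels of successive fast marks are independent, with a law that depends on $\beta_3$ and $\gamma_1$ only through $K$. Hence the first property has probability tending to 1 as $K\to\infty$, uniformly in $\beta_3\ge1$. For fixed $K$, the second asks for finitely many words to appear in sequences whose lengths tend to infinity with $\beta_3$. This gives $\mathbb P[F]\ge1-\theta$.

On $E$, any two accessible sites of $\Lambda'$ are joined in $\Lambda$ by a path of sites without producers. Otherwise a path of tiles filled with producers would separate them. That path would either surround one of the two clusters or have both ends on the boundary of $\Lambda$. In either case its diameter would be at least $w$.

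Suppose that strain 3 is established in $\Lambda'$ at the start of an interlude. The individual that witnesses this cannot die during the interlude. By property 2, every accessible site of $\Lambda'$ with no neighbor in state 1 is reached by a 3, which then stays until the end of the interlude. By property 1, no site of $\Lambda'$ with a neighbor in state 1 holds a 3 at the end. So the mark that ends the interlude is not a violation in $\Lambda'$.

The refuge of the current slot is among the sites reached. It remains accessible, in state 3 and without producing neighbors after that mark. Thus strain 3 is established in $\Lambda''$ at the start of the next interlude, and we continue by induction. If $t_0=0$, the refuge of the first slot starts in state 3. □

### 4.3. The producers

We shall define what it means for a configuration to be *good at $x\in\mathbb Z$*. The definition will be translation covariant and will depend only on the *window* $xPe_1+[-bP,bP]^2$. It will imply that every producing strain is present in the window.

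Say that $x$ *fails* if $\xi_0$ is good at $x$, there is no violation in the window during $[0,T]$, and $\xi_T$ is not good at one of $x-1$, $x+1$.

PROPOSITION 4.3. *There is an integer $b$ such that, for each $\theta>0$, one can choose $P$, $T$ and the definition of good so that:*

(i) *the initial product measure is good at $x$ with probability at least $1-\theta$;*

(ii) *for any initial configuration and any finite $X\subset\mathbb Z$ with mutual distances greater than $2b$, the probability that every $x\in X$ fails is at most $\theta^{|X|}$.*

*In Model* I *this holds if $\beta_1>\beta_c(L)$, and the choices do not depend on $w$. In Model* II *it holds with $b=12$ if $\beta_1\ge\beta_*$, $\eta<\eta_0(\beta_1,w,\theta)$ and $L$ is large, and $P/L$ and $T$ stay bounded as $L\to\infty$. In both cases the choices are independent of $\beta_3,\gamma_1,\gamma_2$.*

#### 4.3.1. Proof for Model I

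We use three standard properties of the supercritical contact process with a symmetric finite neighborhood; see [1, 2, 7, 17].

* The survival probability from $k_0$ occupied sites tends to 1 as $k_0\to\infty$, uniformly in their positions.
* There is a $c>0$ such that, almost surely on survival, the process started from the origin agrees on $[-ct,ct]^2$ with the process started from $\mathbb Z^2$, for all large $t$.
* The latter process dominates the upper invariant measure, which has infinitely many occupied sites almost surely.

Call a configuration good at $x$ if there are at least $k_0$ producers within distance $P$ of $xPe_1$. Put $T=\lceil4P/c\rceil$. Take $k_0$ and then $P$ large. By the three properties, the contact process started from $k_0$ such producers is good at $x\pm1$ at time $T$ with probability at least $1-\theta/2$.

The contact process spreads at most linearly. So, for a suitable $b$ independent of $\theta$, its restriction to the window has the same property with probability at least $1-\theta$. In the absence of violations, (R1) shows that the 1's contain this restricted process. Restricted processes in disjoint windows are independent. This proves (ii), and (i) holds for large $P$. □

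#### 4.3.2. Scales and supermartingales for Model II

In the rest of Section 4.3 we measure distance in units of $L$ and write $Q_r=[-r,r]^2$. Put
$$M=\eta^{-1/6},\quad \varepsilon=M^{-7},\quad \ell=M^2,\quad m=\lceil M^{21}\rceil,\quad T=\lceil M^{30}\rceil,\quad a=200 .$$
Choose $P$ so that $R:=P/L\in[M^4,M^4+1]$. We take $M$ large, and in particular $R\ge w$. Constants $c,C$ may depend on $\beta_1$, but not on $M$ or $L$. The symbol $o(1)$ refers to $L\to\infty$ with $M$ fixed.

Divide each tile into $m^2$ nearly equal rectangular *cells*. Let $u_i(q)$ be the density of strain $i$ in the cell $q$, and let $u=u_1+u_2$. A region is *$\delta$-tame* if all its cells satisfy
$$u\le1-1/\beta_2+\delta,\qquad u_1\le1-1/\beta_1+\delta .$$
The *bump* with center $z$ and radius $\rho$, and its local average, are
$$\varphi(x)=\Big(1-\frac{|x-z|^2}{\rho^2}\Big)_+^2,\qquad \psi(x)=\frac14\int_{Q_1}\varphi(x+y)\,dy .$$
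The properties of bumps that we use are collected in Lemma A.1.

A configuration is *good at* 0 if $Q_{10R}$ is $\varepsilon$-tame and
$$\sum_{\xi(x)=1}\varphi(x)\ge M^{3/4},\qquad \frac1N\sum_{\xi(x)=2}\Phi(x)\ge e^{-M^5},\tag{4}$$
where $\varphi$ and $\Phi$ are the bumps at the origin with radii $\ell$ and $R$. Part (i) of the proposition follows from the law of large numbers.

For part (ii), define an *alarm* to be a nonnegative supermartingale of finite variation on $[0,T]$ that jumps only at marks in the window, or downward at fixed times. We shall construct an alarm $V$ with $V_0\le\theta$ that reaches 1 if the site 0 fails, and we stop it when it does. Alarms in disjoint windows have no marks in common, so their product is a supermartingale. This gives (ii).

All drifts below are computed with the outcomes prescribed by (R1) and (R2) where these rules apply, and with the actual outcomes elsewhere. Every alarm is set to zero at the first violation in the window. This replaces a nonnegative value by zero, so a process with nonpositive drift remains a supermartingale. The alarm $V$ will be a finite sum of alarms, and we argue only up to the time at which $V$ reaches 1.

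We treat the move to $+Re_1$. The alarms for $-Re_1$ are added in the same way. Let the center $z_t$ stay at the origin until time $T/2$ and then move to $Re_1$ at constant speed. Let $\varphi_t$ and $\Phi_t$ be the bumps at $z_t$ with radii $\ell$ and $R$, and put
$$Y_t=\frac1N\sum_{\xi_t(x)=2}\Phi_t(x).$$

Let $\mathcal M$ be the increment minus the integrated drift of $Y$, or of one of the cell densities in the window. Its quadratic variation has rate at most $C_M/N$, where $C_M$ does not depend on $L$. Thus
$$L\big(\mathcal M_t^2+C_M(T-t)/N\big)$$
is an alarm with initial value $o(1)$. We include all of these in $V$. We may then assume that $|\mathcal M_t|\le L^{-1/2}$, so that inequalities for the drifts of these quantities can be integrated with error $o(1)$.

#### 4.3.3. Control of the environment of the producers

A *hole* is a tile with no 1 within maximum-norm distance 1 of it. Put $\bar u=1-1/\beta_2+3\varepsilon$. The *deficit* of a cell is $v=\bar u-u$. Let $\bar v_t(x)$ be its average over the tile containing $x$.

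LEMMA 4.4. *Suppose that $\beta_1\ge20$ and that $\xi_0$ is good at 0. Then $Q_{9R}$ is $3\varepsilon$-tame throughout $[0,T]$, and $Q_{11R}$ is $\varepsilon$-tame at time $T$.*

*Moreover, for each $r$ there is a $g(r)\in(0,1]$, independent of $M$, such that for large $M$ and $x\in Q_{3R}$,*
$$\bar v_t(x)\ge g(r)\int_{(t-2)_+}^{(t-1)_+}\mathbf 1\{\text{there is a hole within distance $r$ of $x$ at time }t'\}\,dt'-o(1).\tag{5}$$

PROOF. Let $\zeta=u-(1-1/\beta_2)$, and let $\zeta^*$ be the maximum of $\zeta_+$ over cells within distance 2. The drift of $u$ is at most $\beta_2(\max(f_1+f_2))(1-u)-u$, where the maximum is over the cell. When $\zeta\ge0$, this is at most
$$\zeta^*+C/m-\beta_2\zeta .$$
Since $\beta_2\ge20$ and $1/m\ll\varepsilon$, the functions
$$2\varepsilon+e^{3+\|x\|-10R}\quad\text{on }Q_{10R},\qquad \tfrac12\varepsilon+e^{-t}+e^{3+\|x\|-12R}\quad\text{on }Q_{12R}$$
are strict supersolutions. Each dominates $\zeta$ initially and near the boundary of its box. Hence each dominates $\zeta$ at all times, up to $o(1)$. The same argument applies to $u_1$ with $\beta_1$ in place of $\beta_2$. This proves the statements about tameness.

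In particular $v\ge0$ on $Q_{9R}$, and every site of $Q_{8R}$ without a producer is accessible. Consider a cell in $Q_{8R}$, and a site $x'$ in a tile touching the tile of that cell. On the cell,
$$f_1+f_2\le\bar u+C/m-\bar v(x')/20 .$$
Since $\beta_2(\bar u+C/m)(1-\bar u)\le\bar u$, the drift of $v$ is at least $-Cv+\bar v(x')/40$. In a hole, (R2) excludes all births of producers, so the drift of $v$ is $u\ge\frac12-v$.

Average these inequalities over tiles and integrate them along a chain of $j$ steps from a tile $H$ to the tile of $x$. This gives
$$\bar v_t(x)\ge\frac12\int_0^t\frac{(t-t')^j}{40^j\,j!}\,e^{-C(t-t')}\,\mathbf 1\{H\text{ is a hole at time }t'\}\,dt'-o(1).$$
Averaging over the tiles $H$ within distance $r$ of $x$ yields (5). □

Consider any bump with radius in $[\frac14,R]$ whose disc lies in $Q_{3R}$, and a site $x$ in that disc. Replacing the bump by its minimum on each cell causes an error $O(1/m)$ in local averages. By Lemma A.1(a), this is smaller than $\varepsilon\psi(x)$. Therefore
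$$B(x):=\frac{\beta_1}N\sum_{\substack{y\text{ neighbor of }x\\ \xi(y)\notin\{1,2\}}}\varphi(y)\ \ge\ (1-2\eta)\psi(x)+\frac{\bar v(x)}{20}\min_{\text{tile of }x}\varphi,\tag{6}$$
$$\frac1N\sum_{\substack{y\text{ neighbor of }x\\ \xi(y)\ne1}}\varphi(y)\ \ge\ \Big(\frac1{\beta_1}-4\varepsilon\Big)\psi(x).\tag{7}$$
By (R1), $B(x)$ is the weighted rate at which a 1 at $x$ gives birth.

#### 4.3.4. Survival of strain 1

We begin with a general calculation. Let $\varphi_t$ be a bump whose center and radius change slowly enough that $|\partial_t\varphi|\le\psi/4$ on its disc. By Lemma A.1(a), a small absolute bound on the speeds suffices. Let $A_t(x)\in[0,\frac14]$ be adapted, with $|\partial_tA|\le1$, and put
$$Z_t=\sum_{\xi_t(x)=1}\varphi_t(x)(1+A_t(x)).$$

Below, $\sum_x$ runs over the 1's in the disc. Births from other parents only decrease $Z^{-a}$. Each jump caused by $x$ has size at most $\min(2,C\psi(x))$. So, by Taylor's formula, when $Z\ge M^{1/4}$ the drift of $Z^{-a}$ is at most
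$$-aZ^{-a-1}\Big(\sum_xd(x)-\frac{C}{Z}\sum_x\psi(x)^2\Big),\tag{8}$$
where
$$d=B-\varphi+\varphi\,(\partial_tA-A)+(1+A)\,\partial_t\varphi .$$
By (6), $d\ge\psi/8-C\varphi$. Since $\psi\le1$, it follows that
$$\text{the drift of $Z^{-a}$ is at most $CM^{-a}$ when $Z\ge M$.}\tag{9}$$

Now take the bump of radius $\ell$ at $z_t$. A hole benefits the nearby 1's only after a delay, and we choose $A$ to account for this. Let $r_0\ge8$ be a constant to be fixed in the next proof, and let $c_1$ be a small absolute constant. For $t\ge0$ put
$$h_t(x)=c_1\sum_{r\in\{3,r_0\}}g(r)\,\mathbf 1\{\text{there is a hole within distance $r$ of }x\},$$
and let $h_t=0$ for $t<0$. Define
$$\chi(y)=\int_{y\vee1}^2e^{y-y'}dy',\qquad A_t=\int_0^2\chi(y)h_{t-y}\,dy,\qquad G_t=\int_1^2h_{t-y}\,dy .$$
Then $A_0=0$ and $\partial_tA-A=\chi(0)h-G$.

LEMMA 4.5. *For a suitable $r_0$ and large $M$, the drift of $Z^{-a}$ is at most $-M^{-5}Z^{-a}+CM^{-a}$ whenever $Z\ge M^{1/4}$.*

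PROOF. By (9) we may assume that $Z\le M$. Call the boundary of the disc its rim.

If $x$ is at distance at least 2 from the rim, then (5), (6) and Lemma A.1(b) give $B\ge(1-3\eta)\psi+\varphi G$. If it is closer, Lemma A.1(d) gives $\varphi G\le(\psi-\varphi)/2$. Both statements hold once $c_1$ is small. Also $|\partial_t\varphi|\le C(R/T)\psi\le\eta\psi$. Using Lemma A.1(c), we obtain in both cases
$$d\ \ge\ \tfrac12(\psi-\varphi)_++\chi(0)\varphi h-C\varphi^2/\ell^2-5\eta\psi .\tag{10}$$

Call a 1 in the disc *deep* if neither a hole nor the rim is within distance $r_0$ of it, and *shallow* otherwise. Call it a *frontier* individual if it is within distance 3 of a hole and at least 2 from the rim. Frontier individuals are shallow. For large $M$, (10) and Lemma A.1 give
$$d\ge g_0\psi\quad\text{for shallow individuals},\qquad d\ge c_0\varphi\quad\text{for frontier individuals}.\tag{11}$$
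Here $g_0>0$ depends on $r_0$, but $c_0>0$ does not.

Let $\varphi_*$ be the largest value of $\varphi$ at a deep individual, with $\varphi_*=0$ if there is none. If there is one, then $\varphi_*\ge\ell^{-2}=M^{-4}$, and so
$$\sum_{\text{deep}}d\ge-C(\varphi_*\ell^{-2}+\eta)M\ge-\varphi_*,\qquad \sum_{\text{deep}}\psi^2\le C\varphi_*Z .\tag{12}$$

We claim that in this case there are at least $r_0/40$ frontier individuals with $\varphi\ge\varphi_*/9$. Take $z_t$ as the origin, and let the maximum $\varphi_*$ be attained at $x_*=|x_*|e$, with $e$ a unit vector. For $j=0,10,20,\ldots$ with $j\le r_0/4$, follow the segment from $x_*+je^\perp$ to $-\frac\ell2e+je^\perp$.

The segment does not start in a hole. Every point of a tile that is not a hole has a 1 within distance 3. If the segment met no hole, its last $\ell/2$ units of length would supply at least $\ell/15$ distinct 1's with $\varphi\ge1/2$. This contradicts $Z\le M$. So the segment has a first point of contact with a hole, and there is a 1 within distance 3 of that point.

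These individuals are distinct for distinct $j$. Their distance from the rim is at least a third of that of $x_*$. Hence they are frontier individuals. Since $\sqrt\varphi$ is a concave function of the distance from the rim, they have $\varphi\ge\varphi_*/9$. This proves the claim.

By (11), (12) and the claim, the bracket in (8) is at least
$$\Big(\frac{g_0}2-\frac CZ\Big)\sum_{\text{shallow}}\psi+\Big(\frac{c_0r_0}{720}-C\Big)\varphi_* ,$$
with $C$ independent of $r_0$. Choose $r_0$ so that the last coefficient is at least 1. For large $M$ the first coefficient is at least $g_0/4$. Either $\varphi_*\ge M^{-4}$, or all individuals are shallow and $\sum\psi\ge cZ$. In both cases the bracket is at least $M^{-4}$, which proves the lemma. □

By Lemma 4.5, the processes
$$M^{a/2}\big(Z_t^{-a}+C(T-t)M^{-a}\big),\qquad (2M^{3/4})^a\big(e^{-(T-t)/M^5}Z_t^{-a}+C(T-t)M^{-a}\big)$$
are alarms. Since $Z_0\ge M^{3/4}$, their initial values tend to zero as $M\to\infty$. We include them in $V$. We may then assume that
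$$Z_t\ge M^{1/2}\quad(0\le t\le T),\qquad Z_T\ge2M^{3/4}.\tag{13}$$
In particular, the first inequality in (4) holds at time $T$ for the bump at $Re_1$.

#### 4.3.5. Survival of strain 2

Put $y_1=M^{-16}$. We first show that the 1's cover the disc of $\Phi_t$ whenever $Y$ has been below $y_1$ for long enough.

Choose a $\frac1{10}$-net of the disc of radius $R-\frac12$, with $O(R^2)$ points. For each net point $z$ and each integer $j\in[0,T]$, start a new bump at time $j$, equal to $\varphi_j$. In the frame moving with $z_t$, shrink its radius to $\frac14$, move its center to $z$, and keep it there. At the speeds allowed in Section 4.3.4 this takes time at most $T_1=CR$. Let $Z'$ be the corresponding sum over the 1's, with $A=0$. By (13), $Z'_j\ge M^{1/2}/2$.

On the support of this bump, $\Phi_t\ge c/R^2$. Also $\psi\ge c\ell^{-2}$ there. So, when $Y<y_1$ and $Z'\le M$,
$$B\ge\beta_1\big(\psi-Z'/N-CR^2Y-o(1)\big)\ge\beta_1\psi/2 .$$
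By Lemma A.1(a), $\varphi$ is at most an absolute constant times $\psi$. We fix $\beta_*\ge20$ so large that the last display implies $d\ge\psi$. Then (8) is nonpositive for $M^{1/4}\le Z'\le M$. Together with (9), this shows that
$$M^{a/4}\big((Z_t')^{-a}+C(T-t)M^{-a}\big),\qquad t\ge j,$$
stopped at the first time $t\ge j$ with $Y_t\ge y_1$, is a supermartingale. Before time $j$ we give it the constant value $CM^{-a/4}$, which bounds its value at time $j$. It is then an alarm.

There are $O(M^{38})$ of these alarms, and $a/4=50$. Adding them completes the definition of $V$. We have $V_0\le\theta$ when $M$, and then $L$, are large.

Suppose that $V$ has not reached 1 and that $Y<y_1$ throughout $[j,t]$, where $t\ge j+T_1$. Then each of the small bumps contains a 1. Every site in the disc of $\Phi_t$ is thus within distance $\frac12+\frac1{10}+\frac14<1$ of a 1, and (R1) applies to all attempts there.

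Let $\Psi$ be the local average of $\Phi_t$. By (7), the weighted birth rate of a 2 in the disc is at least
$$\beta_2\big[(1/\beta_1-4\varepsilon)\Psi-Y\big]\ge(1+\eta-C\varepsilon)\Psi ,$$
since $\Psi\ge cM^{-8}$. Death and the motion of the center cost at most $(1+C/R^2+CR/T)\Psi$. Consequently, at such times,
$$\text{the drift of $Y$ is at least }\eta Y/2 .\tag{14}$$

Until time $T/2$ the center is fixed, so the drift of $Y$ is always at least $-Y$. If $Y$ stayed below $y_1$ until time $M^{12}$, then (4) and (14) would give
$$Y_{M^{12}}\ge\exp\big(-M^5-T_1+\tfrac12M^{-6}(M^{12}-T_1)\big)-o(1)>y_1 .$$
So $Y$ is at least $y_1$ at some time.

Suppose that $Y_T<y_1$, and let $t'$ be the supremum of the times at which $Y\ge y_1$. Then $Y_{t'}\ge y_1-o(1)$. In every cell the drift of $u_2$ is at least $-u_2$. The bump $\Phi$ has Lipschitz constant $C/R$ and a support of area $CR^2$. Hence, for $t'\le t\le (t'+T_1+1)\wedge T$,
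$$Y_t\ge e^{-(t-t')}\big(y_1-CR/m-CR^3/T\big)-o(1)\ge2e^{-M^5}.$$
From time $t'+T_1+1$ onward, (14) applies. Thus $Y_T\ge e^{-M^5}$ in all cases.

Together with Lemma 4.4 and (13), this shows that $\xi_T$ is good at $\pm1$ unless there is a violation or $V$ reaches 1. Proposition 4.3 is proved. □

### 4.4. Comparison arguments

#### 4.4.1. Proof of Theorems 1.2 and 1.4

In Model II, first fix $w$ as in Lemma 4.1(b). In either model, apply Proposition 4.3 with $\theta=\theta_{2b}/2$.

Declare $(x,n)\in\mathcal L$ closed if $x$ fails for the process started at time $nT$. Also declare $(x,0)$ closed if $\xi_0$ is not good at $x$. By the proposition and the Markov property, this *fine* field is $2b$-dependent with density at least $1-\theta_{2b}$. Along an open path, goodness passes from each site to the next, provided that no violation occurs in the windows concerned.

We now define a *coarse* field on $\mathcal L$. To $(i,j)$ we attach the boxes $\Lambda,\Lambda',\Lambda''$ centered at $10iSPe_1$, and the interval $J$ with $t_0=100jST$. We also attach three tubes of the fine lattice:

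* a vertical tube with base $(10iS,\,100jS-50S)$;
* two tubes with slopes $\pm\frac15$ and bases $(10iS\mp5S,\,100jS)$.

The site $(i,j)$ is open if the corresponding event $E\cap F$ occurs and all three tubes are crossed.

Let $\delta>0$. By Lemmas 3.3 and 4.1, we can make both $\mathbb P[E^c]$ and $3CS2^{-S}$ smaller than $\delta/2$. In Model I we do so by taking $S$ large, and in Model II by taking $L$ large. Lemma 4.2 then gives $\mathbb P[F^c]\le\delta/2$, for $K\ge K_0$ and large $\beta_3$.

For coarse sites at mutual distance greater than 50, the events $E\cap F$ are independent and the tubes are more than $2b$ apart. Suppose that all sites of such a set $I$ are closed. Then at least half of them are closed because $E\cap F$ fails, or at least half because a tube is not crossed. Summing over the ways of assigning the two reasons, the probability is at most $(2\sqrt\delta)^{|I|}$. For small $\delta$, Theorem 3.2 therefore applies to the coarse field.

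Consider an open coarse path from level 0, and choose a crossing of each vertical tube along it. We claim that at each of its sites $(i,j)$:

1. the configuration at time $100jST$ is good at the point occupied by the chosen crossing at level $100jS$;
2. $j=0$, or strain 3 is established in $\Lambda'$ at that time.

For $j=0$ this follows from the definition of the fine field at level 0. Suppose that the claim holds at $(i,j)$ and that the next site is $(i+1,j+1)$; the other case is symmetric. By Lemma 4.2 there is no violation in $\Lambda'\times J$, and at the end of $J$ strain 3 is established in $\Lambda''$. This box is contained in the box $\Lambda'$ of the next site, which gives statement 2.

A crossing of the tube of slope $\frac15$ passes from the left to the right of the first vertical tube in its first $50S$ steps. It passes from the left to the right of the second vertical tube in its last $50S$ steps. Paths in $\mathcal L$ that exchange order must meet. Hence an open fine path joins the two points in statement 1. All its windows lie in $\Lambda'$, so statement 1 also passes to the next site.

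By Theorem 3.2, for all large even $j$, all strains are present in a fixed finite box at time $100jST$ with probability at least $9/10$. With a fixed positive probability there are no marks in that box during the following unit of time.

Let $\mu$ be a subsequential limit of the time averages of the law of $\xi_t$. The process is Feller and its initial law is translation invariant. So $\mu$ is stationary and translation invariant, and it gives positive probability to the event $\Omega_*$ that all strains are present.

The complement of $\Omega_*$ is absorbing, so $\mu(\,\cdot\mid\Omega_*)$ is also stationary and translation invariant. Under a translation invariant law, a strain that is present occupies infinitely many sites almost surely. This proves both theorems. □

#### 4.4.2. Proof of Corollary 1.3

Condition (2) holds when $K$ and $\beta_3$ are large, so we need only check (3). Part 2 follows from the fact that $\beta_c(L)\to1$ as $L\to\infty$ (Bramson, Durrett and Swindle [4]).

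For part 1 we have $s\ge3$ and $(10/11)^9<1/2$. To show that $\beta_c(L)<10$, divide the plane into vertical strips of width $s$. In the contact process with birth rate 10, maintain at most one selected individual in each strip. When a selected individual sends an arrow into an adjacent strip that has none, select the occupant of the target site.

Each site has $s(2L+1)$ neighbors in each adjacent strip. The strips with a selected individual therefore form a nearest neighbor contact process on $\mathbb Z$, with rate
$$\frac{10s(2L+1)}N\ge\frac{5L}{2L+1}>2$$
per neighbor. Its critical value is at most 2 (Holley and Liggett [13]). The inequality is strict, so $\beta_c(L)<10$. □

## APPENDIX

LEMMA A.1. *Let $\varphi$ be a bump of radius $\rho\ge\frac14$, with local average $\psi$. Let $x$ lie in its disc, at distance $r$ from the rim. There are absolute constants $c,C$ such that:*

(a) $\rho^{-2}+\sup_{x+Q_1}\varphi+|\nabla\varphi(x)|+|\partial_\rho\varphi(x)|\le C\psi(x)$;

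(b) *if $r\ge2$, then $\psi(x)\le C\varphi(y)$ whenever $|y-x|\le1$;*

(c) *if $\rho$ is large, then $\psi(x)\ge\varphi(x)-C\varphi(x)^2/\rho^2$;*

(d) *if $n\ge2$, $r\le n$ and $\rho$ is large in terms of $n$, then $\psi(x)-\varphi(x)\ge c\psi(x)/n^2$.*

PROOF. We have $r/\rho\le\sqrt{\varphi(x)}\le2r/\rho$. Hence $\psi(x)$ is comparable to $(r+1)^2/\rho^2$. Both derivatives in (a) are at most $4\sqrt\varphi/\rho$. This gives (a) and (b).

Take the center to be the origin, and let $U$ be uniform on $Q_1$. If $r\ge\sqrt2$, expanding the square gives
$$\psi(x)=\varphi(x)+\frac4{3\rho^2}\big(1-2\sqrt{\varphi(x)}\big)+\frac{\mathbb E|U|^4}{\rho^4}.$$
This proves (c) and (d) for such $r$.

If $r<\sqrt2$, put $e=x/|x|$. As $\rho\to\infty$, uniformly in $r$ and $e$,
$$\rho^2\big(\psi(x)-\varphi(x)\big)-4\big(\mathbb E(r+e\cdot U)_+^2-r^2\big)\to0 .$$
The second bracket is continuous in $(r,e)$ and strictly positive, by Jensen's inequality. It is therefore bounded below for $0\le r\le\sqrt2$ and $|e|=1$. This proves (c) and (d) in the remaining case. □
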